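\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Ab}{\mathbf A}
\newcommand{\Fb}{\mathbf F}
\newcommand{\tb}{\mathbf t}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Bk}{\mathcal B_k}
\newcommand{\Egs}{{\rm E}_{\rm g.st}}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Optimal remainder for the 3D Ginzburg-Landau energy]{Optimal remainder and surface energy for the three dimensional Ginzburg-Landau functional}
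\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ginzburg-Landau functional, thermodynamic limit, surface energy, vortex lines, random test functions}

\begin{document}
\begin{abstract}
We study the Ginzburg-Landau ground state energy of a smooth three dimensional sample in a uniform magnetic field of strength $H$. When $H$ is comparable with the Ginzburg-Landau parameter $\kappa$, Fournais and Kachmar identified the bulk term up to an error $\mathcal O(\kappa^{3/2})$. We prove that the error is $\mathcal O(\kappa)$, and that this order is attained for every fixed ratio $H/\kappa$ below the third critical field. More generally, the remainder has the exact order $\sqrt{\kappa H}\,(1+[\ln(\kappa/H)]_+)^{3/2}$ down to fields comparable with the first critical field. We obtain a two-term expansion, with an explicit surface energy, throughout the regime $H_{C_1}\ll H\ll H_{C_2}$, and also a two-term expansion when $H/\kappa\to1$ at an arbitrary rate.
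\end{abstract}
\maketitle

\section{Introduction and main results}
\subsection{Introduction}
The response of a type~II superconductor to an applied magnetic field changes at three critical values $H_{C_1}<H_{C_2}<H_{C_3}$. Between the first two, the sample is crossed by vortex lines. Between the last two, only a layer along its surface is superconducting. In the units used below, and for a large Ginzburg-Landau parameter $\kappa$, one has $H_{C_1}\approx\ln\kappa/\kappa$, $H_{C_2}\sim\kappa$ and $H_{C_3}\sim\kappa/\Theta_0$, where $\Theta_0$ is about $0.59$.

The leading term of the ground state energy in three dimensions is known across this range. For fields comparable with $H_{C_1}$ it is given by the vortex density model of Baldo, Jerrard, Orlandi and Soner \cite{BJOS,BJOS2}; finer results near $H_{C_1}$ are in \cite{RSS}. The regime $H_{C_1}\ll H\ll H_{C_2}$ was treated by Kachmar \cite{Ka}. For fields comparable with $H_{C_2}$, Fournais and Kachmar \cite{FK} showed that the energy per unit volume is governed by the function $g$ which Sandier and Serfaty \cite{SS03} had found in two dimensions. With Persson \cite{FKP}, they also computed the surface energy, which takes over at $H_{C_2}$.

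Later work on the bulk regime has addressed the density of superconductivity \cite{HK}, the existence of vortices \cite{CK}, and the optimality of the triangular lattice in the lowest Landau level (see e.g.\ \cite{DS}). In two dimensions, a refined expansion for $H\ll H_{C_2}$ is given in \cite{SS12}. To our knowledge, the remainder estimates of \cite{FK,Ka} have not been improved away from $H_{C_2}$. Here we determine the true size of this remainder and, in two regimes, its asymptotic value.

\subsection{The functional and main results}
Let $\Omega\subset\R^3$ be open and bounded, with smooth boundary and interior unit normal $\nu$. Put $\beta=(0,0,1)$ and $\Fb(x)=\frac12(-x_2,x_1,0)$, so that $\curl\Fb=\beta$. The Ginzburg-Landau functional is
\[
\mathcal E(\psi,\Ab)=\int_\Omega\Big(|(\nabla-i\kappa H\Ab)\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}2|\psi|^4\Big)dx+\kappa^2H^2\int_{\R^3}|\curl\Ab-\beta|^2\,dx\,.
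\]
It is defined for $\psi\in H^1(\Omega;\C)$ and for vector fields $\Ab$ with $\Div\Ab=0$ and $\Ab-\Fb\in\dot H^1(\R^3)$. Its infimum is denoted by $\Egs(\kappa,H)$.

With $K_R=(-R/2,R/2)^2$ and $\Ab_0=\frac12(-x_2,x_1)$, the bulk energy is defined by
\begin{equation}\label{eq-m0}
g(b)=\lim_{R\to\infty}\frac{m_0(b,R)}{R^2}\,,\quad m_0(b,R)=\inf_{u\in H^1_0(K_R)}\int_{K_R}\Big(b|(\nabla-i\Ab_0)u|^2-|u|^2+\frac12|u|^4\Big)dx\,.
\end{equation}
The limit exists and $-\frac12[1-b]_+^2\leq g(b)\leq0$, see \cite[Theorem~2.1]{FK}. We study the remainder
\[
\mathcal R(\kappa,H)=\Egs(\kappa,H)-g(H/\kappa)|\Omega|\kappa^2\,.
\]
Theorem~1.1 of \cite{FK} states that $|\mathcal R|\leq C\kappa^{3/2}$ when $H/\kappa$ stays in a compact subset of $(0,\infty)$.

Let $\Theta_0\in(\frac12,1)$ be the bottom of the spectrum of the Neumann realization of $-(\nabla-i\Fb)^2$ in $\R^3_+=\{x_1>0\}$, see \cite[Section~3]{FKP}.

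\begin{thm}\label{thm-main}\
\begin{enumerate}
\item There exists $C>0$, depending only on $\Omega$, such that for all $\kappa\geq2$ and all $H>0$,
\[
-C\sqrt{\kappa H}\,\Big(1+\Big[\ln\frac\kappa H\Big]_+\Big)^{3/2}\leq\mathcal R(\kappa,H)\leq0\,.
\]
\item Let $0<b_1<\Theta_0^{-1}$. There exist positive constants $c$, $M_0$ and $\kappa_0$ such that, if $\kappa\geq\kappa_0$ and $M_0\ln\kappa/\kappa\leq H\leq b_1\kappa$, then
\[
\mathcal R(\kappa,H)\leq-c\sqrt{\kappa H}\,\Big(1+\Big[\ln\frac\kappa H\Big]_+\Big)^{3/2}.
\]
\end{enumerate}
\end{thm}

Thus $\kappa^{3/2}$ may be replaced by $\kappa$ in \cite[Theorem~1.1]{FK}, and no lower bound on $H/\kappa$ is needed. The order $\kappa$ is optimal for every domain and every fixed value of $H/\kappa$ in $(0,\Theta_0^{-1})$.

When $H_{C_1}\ll H\ll H_{C_2}$, the results of \cite{Ka} amount to $\mathcal R=o(\kappa H\ln(\kappa/H))$. In the whole of this regime we can compute the remainder.

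\begin{thm}\label{thm-mixed}
Suppose that $\ln\kappa/\kappa\ll H\ll\kappa$ as $\kappa\to\infty$. Define $\theta:\partial\Omega\to[0,\pi/2]$ by $\cos\theta=|\nu\cdot\beta|$. Then
\[
\Egs(\kappa,H)=g(H/\kappa)|\Omega|\kappa^2-\frac13\sqrt{\kappa H}\,\Big(\ln\frac\kappa H\Big)^{3/2}\left(\int_{\partial\Omega}\Big(\cos\frac\theta2-\cos\theta\Big)d\mathcal H^2+o(1)\right).
\]
\end{thm}

\begin{rem}
The second term comes from a boundary layer that is thicker than the vortex spacing by a factor $\sqrt{\ln(\kappa/H)}$. In the optimal profile, the vortex lines bend so as to meet $\partial\Omega$ at a right angle. Layers due to vortex line tension are familiar from continuum theories in physics, see e.g.\ \cite{PMSST}.
\end{rem}

By \cite[Theorem~1.1]{FKP}, there are negative constants $E_{\rm surf}=E_{\rm surf}(\Omega)$ and $E_2$ such that
\begin{equation}\label{eq-FKP}
\Egs(\kappa,H)=E_{\rm surf}\,\kappa+E_2|\Omega|[\kappa-H]_+^2+o\big(\max(\kappa,[\kappa-H]_+^2)\big)
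\end{equation}
when $\kappa\to\infty$ and $H/\kappa\to1$. The surface term is lost in this error once $\kappa-H\gg\sqrt\kappa$. The next theorem recovers it.

\begin{thm}\label{thm-hc2}
If $H/\kappa\to1$ as $\kappa\to\infty$, then
\[
\Egs(\kappa,H)=g(H/\kappa)|\Omega|\kappa^2+E_{\rm surf}\,\kappa+o(\kappa)\,.
\]
\end{thm}

\begin{rem}
For fixed $b\in(0,1)$, we do not prove that $\mathcal R(\kappa,b\kappa)/\kappa$ converges. Its upper and lower limits are finite and negative by Theorem~\ref{thm-main}. By Theorems~\ref{thm-mixed} and~\ref{thm-hc2}, their ratio tends to $1$ both as $b\to0_+$ and as $b\to1_-$. We expect that proving their equality requires information on the crystalline structure of bulk ground states at fixed $b$.
\end{rem}

Our last result concerns minimizers. Its second part removes the term $\kappa^{-1/2}$ from \cite[Theorem~1.2\,(2)]{FK}.

\begin{thm}\label{thm-op}
Let $(\psi,\Ab)$ be a minimizer of $\mathcal E$.
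\begin{enumerate}
\item For all $\kappa\geq2$ and $H>0$, we have $\|\curl\Ab-\beta\|_{L^2(\R^3)}\leq C\ln\kappa/(\kappa H)$.
\item Let $0<b_0<b_1<\infty$. There exist $C$ and $\kappa_0$ such that, if $\kappa\geq\kappa_0$, $b_0\leq H/\kappa\leq b_1$ and $Q_\ell\subset\Omega$ is any cube of side length $\ell$, then
\[
\left|\frac1{|Q_\ell|}\int_{Q_\ell}|\psi|^4\,dx+2g(H/\kappa)\right|\leq\frac C{\ell\kappa}\,.
\]
\end{enumerate}
\end{thm}

The error $\kappa^{3/2}$ in \cite{FK} arises from cutting $\Omega$ into cubes on which the induced field is nearly constant. We avoid this localization. The induced field is removed in one step, at a cost $\mathcal O(\ln^2\kappa)$, by multiplying $\psi$ by a random function whose mean current vanishes. The resulting state is compared with a bulk ground state by a gluing lemma whose cost is of surface order. For Theorem~\ref{thm-mixed} we also solve a half-space version of the vortex density model of \cite{BJOS}.

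Several ingredients have precedents. The plane wave superposition in Proposition~\ref{prop-change} is modeled on the density matrices with prescribed current in \cite{TKH,CLT}. Vortex lines of Gaussian fields were studied in \cite{BD}. The gluing lemma adapts the averaged projection of Hardt and Lin \cite{HL}. Stationary laws on configurations are used in \cite{SS12}, and convex duality for the vortex density model in \cite{BJOS2}.

Section~\ref{sec-LE} treats the limiting problems in the bulk and at the boundary. Section~\ref{sec-ap} constructs the random test functions and estimates the induced field. Section~\ref{sec-loc} contains the gluing lemma and the local lower bounds. Theorems~\ref{thm-main} and~\ref{thm-mixed} are proved in Section~\ref{sec-proofs}, and Theorems~\ref{thm-hc2} and~\ref{thm-op} in Section~\ref{sec-add}.
\medskip

\paragraph{\it Remark on notation:}
\begin{itemize}
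\item We write $\nabla_A=\nabla-iA$, $[x]_+=\max(x,0)$, and
\[
b=H/\kappa\,,\qquad L=\sqrt{\kappa H}\,,\qquad\mu=\tfrac12[\ln(1/b)]_+\,,\qquad\Lambda=1+\mu\,.
\]
\item Unless other dependence is indicated, constants $C$ depend at most on $\Omega$. The relation $p\ll q$ means $p/q\to0$, and $p\approx q$ means that $p/q$ and $q/p$ are bounded.
\item For $0<\varepsilon\leq1$ and $z\in\C$, we put $\Pi_\varepsilon(z)=z/\max(|z|,\varepsilon)$. For $\xi\in H^1$, we have
\begin{equation}\label{eq-Pi}
|\nabla_A\Pi_\varepsilon(\xi)|\leq|\nabla_A\xi|/\max(|\xi|,\varepsilon)\quad\text{a.e.}
\end{equation}
\item A function is \emph{admissible} on an open set if it lies in $H^1$ and has modulus at most $1$. Composition with $\Pi_1$ does not increase the energy, so it suffices to minimize over admissible functions.
\item $\PP$ and $\EE$ denote probability and expectation.
\end{itemize}

\section{The limiting energies}\label{sec-LE}

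\subsection{Bulk states}
For $b>0$, define
\[
e(u)=e_b(u)=|\nabla_\Fb u|^2+\frac1{2b}(1-|u|^2)^2\,,\qquad j(u)=\IM(\overline u\,\nabla_\Fb u)\,,\qquad\gamma=\frac{g(b)+\frac12}b\geq0\,.
\]
With $\Omega_L=L\Omega$, let
\[
S(b,L)=\min_{u\in H^1(\Omega_L)}\int_{\Omega_L}\big(e(u)-\gamma\big)\,dx\,.
\]
The substitution $\psi(x)=u(Lx)$ gives
\begin{equation}\label{eq-scale}
\min_\psi\mathcal E(\psi,\Fb)=g(b)|\Omega|\kappa^2+L^{-1}S(b,L)\,.
\end{equation}

The magnetic translation $\mathcal T_yu(x)=e^{i\Fb(y)\cdot x}u(x-y)$ acts on $|u|$, $e(u)$ and $j(u)$ as an ordinary translation. We call a random function \emph{stationary} if its law is invariant under every $\mathcal T_y$, $y\in\R^3$. Let $\mathcal U_b$ be the set of solutions of
\begin{equation}\label{eq-GL}
-b\nabla_\Fb^2u=(1-|u|^2)u\quad\text{in }\R^3
\end{equation}
that do not depend on $x_3$ and satisfy $|u|\leq1$. If $I\subset(0,\infty)$ is compact, elliptic estimates show that $\bigcup_{b\in I}\mathcal U_b$ is compact in $C^1_{\rm loc}(\R^3)$. By translation invariance, $|\nabla_\Fb u|$ is uniformly bounded on this set.

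\begin{prop}\label{prop-U}
For every $b>0$ there exists a stationary random function $U=U_b\in\mathcal U_b$ with the following properties.
\begin{enumerate}
\item At every point, $\EE\,e(U)=\gamma$ and $\EE|U|^4=-2g(b)$.
\item Almost surely, $\int_{\R^3}\big(e(U+\varphi)-e(U)\big)dx\geq0$ for all compactly supported $\varphi\in H^1(\R^3)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $R^2\in2\pi\N$. Let $m_{\rm p}(b,R)$ be the minimum of the integral in \eqref{eq-m0} among the functions in $H^1_{\rm loc}(\R^2)$ fixed by $\mathcal T_{(R,0,0)}$ and $\mathcal T_{(0,R,0)}$. A minimizer $u_R$ belongs to $\mathcal U_b$ by \cite[Proposition~2.6]{FK}, and the equation gives $m_{\rm p}=-\frac12\int_{K_R}|u_R|^4$. Periodic extension shows that $m_{\rm p}\leq m_0$. Cutting off $u_R$ in a strip of width $1$ shows that $m_0\leq m_{\rm p}+C_bR$. Hence $m_{\rm p}(b,R)/R^2\to g(b)$.

Put $V_R=e^{i\alpha}\mathcal T_yu_R$, with $(\alpha,y)$ uniformly distributed in $[0,2\pi)\times(K_R\times\{0\})$. Since $\mathcal T_y\mathcal T_{y'}$ and $\mathcal T_{y+y'}$ differ by a constant phase, $V_R$ is stationary. By compactness, $V_R$ converges in law along a sequence $R\to\infty$. The limit $U$ is stationary and satisfies (1).

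Fix $\varphi\in C_c^\infty(\R^3)$. For large $R$, each slice $\varphi(\cdot,x_3)$ is supported in one period cell and can be repeated periodically. It therefore does not lower the two-dimensional energy of $V_R$. Integrating in $x_3$ and adding $|\partial_3\varphi|^2$, we obtain the inequality in (2) for $V_R$. This inequality is a closed condition in $C^1_{\rm loc}$, so it holds almost surely for $U$. A countable dense family of functions $\varphi$ gives (2).
\end{proof}

Using $U$ as a test function and taking the expectation, we get
\begin{equation}\label{eq-S<0}
S(b,L)\leq0\qquad\text{for all }b,L>0\,.
\end{equation}
Moreover, $\EE\nabla|U|^2=0$ and $\EE(b|\nabla_\Fb U|^2-|U|^2)=2g(b)$. So, for Lipschitz $\zeta$ with values in $[0,1]$,
\begin{equation}\label{eq-cutU}
\EE\Big(b|\nabla_\Fb(\zeta U)|^2-|\zeta U|^2+\frac12|\zeta U|^4\Big)\leq(2\zeta^2-\zeta^4)g(b)+b|\nabla\zeta|^2\,.
\end{equation}

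\subsection{A one-dimensional boundary energy}
For $\nu\in\mathbb S^2$, put $\theta=\arccos|\nu\cdot\beta|$ and
\[
\sigma(\nu)=\frac{2\sqrt2}3\Big(\cos\frac\theta2-\cos\theta\Big)\,.
\]
For $\R^3$-valued functions $W$ and $Z$ of one variable, define
\[
\mathcal P_\nu(W)=\int_0^\infty\big(|W|^2+|\beta+\nu\times W'|-1\big)dt\,,\qquad
\mathcal D_\nu(Z)=\int_0^\infty\Big(Z\cdot\beta-1-\frac14|\nu\times Z'|^2\Big)dt\,.
\]
The first is the energy of a current $W$ with vorticity $\beta+\nu\times W'$. The second, under the constraint $|Z|\leq1$, is its dual.

\begin{lem}\label{lem-1D}
Given $\delta>0$, there exist $T\geq1$ and smooth maps $W,Z:\R\times\mathbb S^2\to\R^3$ such that
\[
W=0\ \text{ for }|t|\geq T\,,\qquad|Z|\leq1\,,\qquad Z=0\ \text{ for }t\leq1/T\,,\qquad Z=\beta\ \text{ for }t\geq T\,,
\]
and, for every $\nu\in\mathbb S^2$,
\begin{equation}\label{eq-1D}
\mathcal P_\nu(W(\cdot,\nu))<-\sigma(\nu)+\delta\,,\qquad\mathcal D_\nu(Z(\cdot,\nu))>-\sigma(\nu)-\delta\,.
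\end{equation}
\end{lem}
\begin{proof}
{\it Step~1.} We find exact profiles on $[0,\infty)$ for a fixed $\nu$. Replacing $(\nu,W)$ by $(-\nu,-W)$ if necessary, we may write $\beta=\cos\theta\,\nu+\sin\theta\,\tb$ with a unit vector $\tb\perp\nu$. We take $W=f\,\tb\times\nu$, so that $\nu\times W'=f'\tb$.

If $\theta=\pi/2$, let $f=[1-t]_+$ and $Z=(1-f^2)\tb$. Both functionals then equal $-\frac23=-\sigma(\nu)$.

If $\theta<\pi/2$, define $\varphi$, $f$ and $Z$ by
\[
\varphi(0)=0\,,\qquad(\sin\varphi)'=2f\,,\qquad f=\sqrt2\,\sin\frac{\theta-\varphi}2\,,\qquad Z=\cos\varphi\,\nu+\sin\varphi\,\tb\,.
\]
The solution $\varphi$ is non-decreasing and tends to $\theta$ exponentially fast. We have $f^2=1-Z\cdot\beta$ and
\[
2\int_0^\infty f^2\,dt=\int_0^\theta\sqrt2\,\sin\frac{\theta-\varphi}2\,\cos\varphi\,d\varphi=\sigma(\nu)\,.
\]
Hence $\mathcal D_\nu(Z)=-2\int_0^\infty f^2\,dt=-\sigma(\nu)$. Next, $f'=-\sin(\theta-\varphi)/\cos\varphi$, which gives $\beta+f'\tb=(\cos\theta/\cos\varphi)Z$. It follows that
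\[
|\beta+f'\tb|=Z\cdot(\beta+f'\tb)=1-f^2+f'\sin\varphi\,,
\]
and so $\mathcal P_\nu(W)=\int_0^\infty f'\sin\varphi\,dt=-2\int_0^\infty f^2\,dt=-\sigma(\nu)$.

{\it Step~2.} Cut off $W$ and $Z-\beta$ at a large value of $t$. Then shift $Z$ slightly to the right and join $0$ to $Z(0)$ linearly in the gap, leaving $Z=0$ near $t=0$. Since $Z(0)$ is a multiple of $\nu$, we have $\nu\times Z'=0$ in the gap. Finally, extend to $t<0$ and mollify. These operations preserve $|Z|\leq1$ and change the two functionals as little as we wish. This proves the lemma for one $\nu$.

The strict inequalities \eqref{eq-1D} remain true, with the same profiles, for nearby $\nu$. Since $\mathcal P_\nu$ is convex and $\mathcal D_\nu$ is concave, a finite partition of unity on $\mathbb S^2$ completes the proof.
\end{proof}

\section{Test functions and a priori estimates}\label{sec-ap}

In this section $D\subset\R^3$ is bounded and open. We let $\mathfrak H=L^2(\R^3;\C)$, with norm $\|\cdot\|$ and with a scalar product antilinear in the first argument. The following lemma converts a map into the unit sphere of $\mathfrak H$ into a scalar order parameter.

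\begin{lem}\label{lem-gauss}
Let $A\in L^2(D;\R^3)$, $0<\varepsilon\leq1$, and $\Phi\in H^1(D;\mathfrak H)$ with $\|\Phi(x)\|=1$. Put $q=\IM\langle\Phi,\nabla_A\Phi\rangle$. There exists a random admissible function $w$ on $D$ such that, at almost every point,
\[
\PP(|w|<1)\leq\varepsilon^2\,,\qquad\EE(\overline w\,\nabla_Aw)=iq\,\EE|w|^2\,,\qquad\EE|\nabla_Aw|^2\leq\Big(\ln\frac1\varepsilon+2\Big)\|\nabla_A\Phi\|^2\,.
\]
\end{lem}
\begin{proof}
Let $(h_n)$ be an orthonormal basis of $\mathfrak H$ and let $(G_n)$ be independent standard complex Gaussian variables. The series $\xi(x)=\sum_nG_n\langle h_n,\Phi(x)\rangle$ converges in $L^2(\PP;H^1(D))$. We take $w=\Pi_\varepsilon(\xi)$.

At almost every point, $(\xi,\nabla_A\xi)$ is a centered, circularly symmetric Gaussian vector with $\EE|\xi|^2=1$ and $\EE(\overline\xi\,\nabla_A\xi)=\langle\Phi,\nabla_A\Phi\rangle=iq$. Therefore $\eta=\nabla_A\xi-iq\xi$ is centered and independent of $\xi$, and $\EE|\eta|^2=\|\nabla_A\Phi\|^2-|q|^2$. The variable $|\xi|^2$ has density $e^{-s}$ on $(0,\infty)$, which gives the first assertion.

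Since $\Pi_\varepsilon$ commutes with rotations,
\[
\nabla_Aw=iqw+\Pi_\varepsilon'(\xi)\eta\,,
\]
where $\Pi'_\varepsilon$ is the real differential. Given $\xi$, the last term has mean zero. This proves the second assertion.

For $|\xi|>\varepsilon$, the map $\Pi_\varepsilon'(\xi)$ is $|\xi|^{-1}$ times the orthogonal projection on the line $i\xi\R$. For $|\xi|<\varepsilon$ it is $\varepsilon^{-1}$ times the identity. By circular symmetry of $\eta$,
\[
\EE|\nabla_Aw|^2\leq|q|^2+\Big(\frac12\int_{\varepsilon^2}^\infty e^{-s}\,\frac{ds}s+1\Big)\EE|\eta|^2\leq|q|^2+\Big(\ln\frac1\varepsilon+2\Big)\EE|\eta|^2\,,
\]
and the third assertion follows.
\end{proof}

\subsection{The induced magnetic field}
Define
\[
\mathcal E_0(\psi,A;D)=\int_D\Big(|\nabla_A\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}2|\psi|^4\Big)dx\,.
\]

\begin{prop}\label{prop-change}
Let $\kappa\geq2$, $A\in L^2(D;\R^3)$ and $a\in H^1(D;\R^3)$. For every admissible $\psi$ on $D$ there exists an admissible $w$ on $D$ such that, with a universal constant $C$,
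\[
\mathcal E_0(w\psi,A+a;D)\leq\mathcal E_0(\psi,A;D)+C\ln\kappa\,|D|^{1/2}\|\nabla a\|_{L^2(D)}+|D|\,.
\]
\end{prop}
\begin{proof}
Fix a real, even $f\in C_c^\infty(\R^3)$ with $\|f\|=1$, and put $f_r(k)=r^{3/2}f(rk)$ for $r>0$. Define
\[
\Phi(x)(k)=f_r\big(k-a(x)\big)\,e^{ik\cdot x}\,.
\]
Then $\Phi\in H^1(D;\mathfrak H)$, $\|\Phi\|=1$, and
\[
\nabla_a\Phi=e^{ik\cdot x}\Big(i(k-a)f_r(k-a)-\sum_{m=1}^3(\partial_mf_r)(k-a)\,\nabla a_m\Big)\,.
\]
Consequently $q=\int kf_r(k)^2\,dk=0$ and $\|\nabla_a\Phi\|^2\leq C(r^{-2}+r^2|\nabla a|^2)$.

Apply Lemma~\ref{lem-gauss} with the potential $a$ and $\varepsilon=1/\kappa$. We have
\[
|\nabla_{A+a}(w\psi)|^2\leq|\nabla_A\psi|^2+|\nabla_aw|^2+2\,{\rm Re}\big(\psi\,\overline{\nabla_A\psi}\cdot\overline w\,\nabla_aw\big)\,,
\]
and the last term has mean zero because $q=0$. The potential energy density changes only where $|w|<1$, and there by at most $\kappa^2/2$. Hence
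\[
\EE\,\mathcal E_0(w\psi,A+a;D)\leq\mathcal E_0(\psi,A;D)+C\ln\kappa\,\big(r^{-2}|D|+r^2\|\nabla a\|_{L^2(D)}^2\big)+\tfrac12|D|\,.
\]
It remains to optimize in $r$ and to select a realization of $w$.
\end{proof}

\begin{cor}\label{cor-field}
For all $\kappa\geq2$ and $H>0$,
\begin{equation}\label{eq-RS}
L^{-1}S(b,L)-C\ln^2\kappa\leq\mathcal R(\kappa,H)\leq L^{-1}S(b,L)\,.
\end{equation}
If $(\psi,\Ab)$ is a minimizer of $\mathcal E$, then $\kappa H\|\nabla(\Ab-\Fb)\|_{L^2(\R^3)}\leq C\ln\kappa$.
\end{cor}
\begin{proof}
Consider a configuration $(\psi,\Ab)$ with $\psi$ admissible. Let $a=\kappa H(\Fb-\Ab)$ and $m=\|\nabla a\|_{L^2(\R^3)}$. Since $\Div a=0$, the field energy equals $m^2$. Proposition~\ref{prop-change} gives
\[
\mathcal E(\psi,\Ab)\geq\min\mathcal E(\cdot,\Fb)-Cm\ln\kappa-|\Omega|+m^2\geq\min\mathcal E(\cdot,\Fb)+\tfrac12m^2-C\ln^2\kappa\,.
\]
Both assertions follow from this inequality, \eqref{eq-scale} and $\Egs\leq\min\mathcal E(\cdot,\Fb)$.
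\end{proof}

\subsection{States with a prescribed current}
Applied to coherent states, Lemma~\ref{lem-gauss} produces vortex lines with the sharp energy per unit length.

\begin{prop}\label{prop-current}
Let $K\geq1$ and $\epsilon\in(0,1)$. There exists $C'=C'(K,\epsilon)$ with the following property. Suppose that $0<b\leq1$, $J\in C_c^\infty(\R^3;\R^3)$, and that $B=\beta+\curl J$ satisfies $|B|\leq K$ and $|\nabla B|\leq\eta$ for a constant $\eta\in[0,1]$. Then there is a random admissible function $v$ on $D$ such that, almost everywhere,
\[
\EE\,e(v)\leq(\mu+2)\big(|B|+3\epsilon+C'\eta\big)+\big(|J|+C'\eta\big)^2+\tfrac12\,,\qquad|\EE\,j(v)|\leq|J|+C'\eta\,.
\]
\end{prop}
\begin{proof}
For a vector $B\in\R^3$, let $M_B$ be the positive square root of $\frac14(|B|^2{\rm Id}-B\otimes B)+\epsilon^2{\rm Id}$. Let $f_B$ be the positive multiple of $\exp(-\frac12z\cdot M_Bz)$ with $\|f_B\|=1$. It depends smoothly on $B$. Since $\frac12|B\times z|\leq|M_Bz|$,
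\begin{equation}\label{eq-LLL}
\int_{\R^3}\Big(|\nabla f_B|^2+\frac14|B\times z|^2f_B^2\Big)dz\leq2\int_{\R^3}|M_Bz|^2f_B^2\,dz=\tr M_B\leq|B|+3\epsilon\,.
\end{equation}
Put $A=\Fb+J$, write $z=x-y$, and define
\[
\Phi(x)(y)=f_{B(x)}(z)\,e^{i\vartheta(x,y)}\,,\qquad\vartheta(x,y)=\int_0^1A(y+tz)\cdot z\,dt\,.
\]
Then $\|\Phi(x)\|=1$ and
\[
A(x)-\nabla_x\vartheta=\int_0^1t\,B(y+tz)\times z\,dt=\tfrac12B(x)\times z+\mathcal O(\eta|z|^2)\,.
\]
Hence, with $B=B(x)$, the function $e^{-i\vartheta}\nabla_A\Phi$ differs from $\nabla f_B-\frac i2(B\times z)f_B$ by at most $C'\eta$ in norm. By \eqref{eq-LLL} and the evenness of $f_B$, we get $\|\nabla_A\Phi\|^2\leq|B|+3\epsilon+C'\eta$ and $|q|\leq C'\eta$.

Let $v$ be given by Lemma~\ref{lem-gauss} with $\varepsilon=\sqrt b$. Its mean potential energy density is at most $\frac12$. Since $\nabla_\Fb v=\nabla_Av+iJv$,
\[
\EE|\nabla_\Fb v|^2=\EE|\nabla_Av|^2+(2J\cdot q+|J|^2)\,\EE|v|^2\,,\qquad\EE\,j(v)=(q+J)\,\EE|v|^2\,.
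\]
The proposition follows.
\end{proof}

Take $J=0$, $\eta=0$ and $D=K_R\times(0,R)$, and cut off $v$ within distance $1$ of $\partial D$. Almost every horizontal slice then lies in $H^1_0(K_R)$, so that
\[
\frac Rb\Big(m_0(b,R)+\frac{R^2}2\Big)\leq\Big((\mu+2)(1+3\epsilon)+\frac12\Big)R^3+C_bR^2\,.
\]
Letting $R\to\infty$ and then $\epsilon\to0$, we obtain
\begin{equation}\label{eq-gamma}
\gamma\leq\mu+3\leq3\Lambda\qquad\text{for }0<b\leq1\,.
\end{equation}

\section{Local energy estimates}\label{sec-loc}

Let $d$ be the signed distance to $\partial\Omega_L$, positive in $\Omega_L$, and put $\Sigma_s=\{s<d<s+5\}$. By scaling,
\begin{equation}\label{eq-vol}
|\{0<d<s\}|\leq CsL^2\qquad\text{for all }s,L>0\,.
\end{equation}
For $k\in\Z^3$, let $\Bk$ be the open unit ball centered at $k$. Fix $0\leq\phi\in C_c^\infty(\mathcal B_0)$ such that the functions $\phi_k=\phi(\cdot-k)$ sum to $1$. Then $\int\phi=1$. Put $K_0=1+\sup\sum_k|\nabla\phi_k|$.

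\subsection{Gluing two states}
When $b$ is small, an ordinary cut-off costs too much potential energy. We interpolate instead in a layer of variable thickness $\rho$, and project back to the unit circle. For admissible $u$ and $v$, define
\begin{align*}
\mathcal C_s(u,v)&=\inf\Big\{\int_{\Sigma_s}\big(\rho\,e(u)+\rho\,e(v)+\rho^{-1}\big)dx~:~\rho:\R^3\to(0,1]\,,\ {\rm Lip}\,\rho\leq K_0\Big\}\,,\\
\Gamma_k(u)&=\inf\Big\{\int\phi_k\big(\rho\,e(u)+\rho^{-1}\big)dx~:~\rho:\R^3\to(0,1]\,,\ {\rm Lip}\,\rho\leq1\Big\}\,.
\end{align*}
Write $E_k(u)=\int_{\Bk}e(u)\,dx$. The inequality $|j(u)|^2\leq e(u)$ and the choice of a constant $\rho$ give
\begin{equation}\label{eq-Gamma}
2\int\phi_k|j(u)|\,dx\leq\Gamma_k(u)\leq2\big(1+E_k(u)\big)^{1/2}\,.
\end{equation}
We also have, for $s\geq2$,
\begin{equation}\label{eq-CGamma}
\mathcal C_s(u,v)\leq\sum_{k\,:\,\Bk\cap\Sigma_s\neq\emptyset}\big(\Gamma_k(u)+\Gamma_k(v)\big)\,.
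\end{equation}
Indeed, for each $k$ in the sum, let $\rho_k$ be the minimum of two nearly optimal functions for $\Gamma_k(u)$ and $\Gamma_k(v)$. Let $\rho_k=1$ for the other $k$. Then $\rho=\sum\phi_k\rho_k$ is $K_0$-Lipschitz, and $\rho^{-1}\leq\sum\phi_k\rho_k^{-1}$ by convexity.

\begin{lem}\label{lem-glue}
Let $0<b\leq1$, $s>0$, and let $u,v$ be admissible on $\Omega_L$. There exists an admissible $w$ on $\Omega_L$, equal to $v$ in $\{d\leq s\}$ and to $u$ in $\{d\geq s+5\}$, such that
\[
\int_{\Sigma_s}e(w)\,dx\leq\int_{\Sigma_s}\big(e(u)+e(v)\big)dx+C\Lambda\,\mathcal C_s(u,v)\,.
\]
The constant $C$ is universal.
\end{lem}
\begin{proof}
Let $(y_k)_{k\in\Z^3}$ be independent and uniformly distributed in the unit disc, and put
\[
y(x)=\sum_ky_k\,\phi_k(x)\,e^{i\Fb(k)\cdot x}\,.
\]
Then $|y|\leq1$ and $|\nabla_\Fb y|\leq C$. At each point some $\phi_k$ is at least $1/8$, so the law of $y(x)$ has a density bounded by $C$.

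Take $\rho$ as in the definition of $\mathcal C_s$. Let $r$ be uniformly distributed in $(s+2,s+3)$, independently of $y$, and put $t=(d-r)/\rho$. Fix Lipschitz functions $\chi,\zeta:\R\to[0,1]$ with $\chi=0$ on $(-\infty,-1]$, $\chi=1$ on $[1,\infty)$, $\zeta=1$ on $[-1,1]$, and $\zeta=0$ outside $(-2,2)$. With $\varepsilon=\sqrt b$, define
\[
z=\chi(t)u+(1-\chi(t))v\,,\qquad\xi=z+(1-|z|)y\,,\qquad w=(1-\zeta(t))z+\zeta(t)\Pi_\varepsilon(\xi)\,.
\]
These functions are admissible. The set $N=\{|t|<2\}$ lies in $\Sigma_s$, and we have $w=v$ where $t\leq-2$ and $w=u$ where $t\geq2$.

Fix $r$ and a point of $N$, and let $\EE_y$ denote the average over $y$. If $|z|\geq3/4$, then $|\xi|\geq1/2$. Otherwise the law of $\xi$ has a bounded density. In both cases $\PP(|\xi|<\tau)\leq C\tau^2$ for all $\tau>0$, and therefore
\[
\EE_y\max(|\xi|,\varepsilon)^{-2}\leq C\Lambda\,.
\]
On $N$ we have $|\nabla t|\leq C/\rho$. The diamagnetic inequality gives
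\[
|\nabla_\Fb\xi|\leq2|\nabla_\Fb z|+C\leq2|\nabla_\Fb u|+2|\nabla_\Fb v|+C/\rho\,.
\]
By \eqref{eq-Pi}, it follows that $\EE_y|\nabla_\Fb w|^2\leq C\Lambda\big(e(u)+e(v)+\rho^{-2}\big)$.

We turn to the potential energy. Where $|t|\leq1$ we have $w=\Pi_\varepsilon(\xi)$, so its mean is at most $\PP(|\xi|<\varepsilon)/(2b)\leq C$. Where $1<|t|<2$, the function $z$ equals $u$ or $v$, and
\[
|w-z|\leq|\Pi_\varepsilon(\xi)-\xi|+|\xi-z|\leq(1-|\xi|)+(1-|z|)\leq3(1-|z|)\,.
\]
Hence $1-|w|^2\leq8(1-|z|^2)$ there. Altogether,
\[
\EE_y\,e(w)\leq e(u)+e(v)+C\Lambda\,\mathbf 1_N\big(e(u)+e(v)+\rho^{-2}\big)\,.
\]
A given point $x$ lies in $N$ with probability at most $4\rho(x)$. We average over $r$, integrate over $\Sigma_s$, and select a nearly optimal $\rho$ and a realization of $(r,y)$.
\end{proof}

Apply the lemma with $v=U$. Then $w-U$ has compact support in $\Omega_L$, so $\int_{\{d>s\}}e(U)\leq\int_{\{d>s\}}e(w)$ almost surely. Taking the expectation, we find that every admissible $u$ satisfies
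\begin{equation}\label{eq-bulk}
\int_{\{d>s\}}\big(e(u)-\gamma\big)dx\geq-\gamma|\Sigma_s|-C\Lambda\,\EE\,\mathcal C_s(u,U)\qquad(s>0,\ 0<b\leq1)\,.
\end{equation}

\begin{prop}\label{prop-lb}
For all $b,L>0$, we have $S(b,L)\geq-C\Lambda^{3/2}L^2$. The constant depends only on the one in \eqref{eq-vol}, and the estimate also holds when $\Omega$ is a cube.
\end{prop}
\begin{proof}
For admissible $u$ and $b\geq1$, the density $e_b(u)-\gamma=|\nabla_\Fb u|^2+b^{-1}(\frac12|u|^4-|u|^2)$ is non-decreasing in $b$. We may therefore assume that $b\leq1$. Choosing $\rho=\Lambda^{-1/2}$ and using \eqref{eq-gamma}, we infer from \eqref{eq-bulk} that
\[
\int_{\{d>s\}}\big(e(u)-\gamma\big)dx\geq-C\Lambda^{1/2}\int_{\Sigma_s}\big(e(u)+\Lambda\big)dx\,.
\]
Let $\ell\geq1$ and $\chi=e^{-d/\ell}$. Integration against $\ell^{-1}e^{-s/\ell}\,ds$ on $(0,\infty)$ gives, for a universal $C_1\geq1$,
\[
\int_{\Omega_L}(1-\chi)\big(e(u)-\gamma\big)dx\geq-\frac{C_1\Lambda^{1/2}}\ell\int_{\Omega_L}\chi\big(e(u)+\Lambda\big)dx\,.
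\]
With $\ell=C_1\Lambda^{1/2}$, this reads $\int_{\Omega_L}(e(u)-\gamma)\geq-(\gamma+\Lambda)\int_{\Omega_L}\chi$. Finally, $\int_{\Omega_L}\chi\leq C\ell L^2$ by \eqref{eq-vol}.
\end{proof}

\subsection{Lower bounds in unit balls}
We use the following compactness theorem. The case $N_n=\mu_n$ is due to Jerrard and Soner \cite{JS} and to Alberti, Baldo and Orlandi \cite{ABO}. The other case goes back to Sandier and Serfaty \cite{SS04}. The formulation is that of \cite[Theorems~1 and~2]{BJOS}, where the lower bound is localized by applying it in smaller balls.

\begin{thm}\label{thm-jac}
Let $\varepsilon_n\to0$ and $\mu_n=|\ln\varepsilon_n|$. Suppose that $N_n=\mu_n$, or that $\mu_n\ll N_n\leq\mu_n^2$. Let $u_n\in H^1(\mathcal B_0;\C)$ be such that the measures
\[
\lambda_n=N_n^{-1}\Big(|\nabla u_n|^2+\frac1{2\varepsilon_n^2}(1-|u_n|^2)^2\Big)dx
\]
have bounded mass. Along a subsequence, $\lambda_n$ converges weakly to a measure $\lambda$, and
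\[
\frac{\mu_n}{N_n}\curl\IM(\overline{u_n}\,\nabla u_n)\to\omega\quad\text{in }W^{-1,p}(\mathcal B_0)\text{ for all }p<\tfrac32\,,
\]
where $\omega$ is a vector measure with $|\omega|\leq\lambda$. If $N_n=\mu_n$, then $\omega$ is concentrated on a one-dimensional rectifiable set.
\end{thm}

In the case $N_n=\mu_n$, the vorticity thus uses only the singular part of $\lambda$. The absolutely continuous part remains available to pay either for the current or for the gluing.

\begin{lem}\label{lem-local}
Let $K\geq1$ and $\alpha,\delta\in(0,1)$. If $b$ is small enough, the following holds for all $k\in\Z^3$ and all admissible $u$ on $\Bk$.
\begin{enumerate}
\item If $X\in C^2(\Bk;\R^3)$ satisfies $|X|\leq1$, $|\nabla X|\leq K\mu^{-1/2}$ and $|\nabla^2X|\leq K\mu^{-1}$, then
\[
\int\phi_k\,e(u)+\delta\big(\mu+E_k(u)\big)\geq\int\phi_k\Big(\mu X\cdot\beta-\frac{\mu^2}4|\curl X|^2\Big)+\mu\int(\nabla\phi_k\times X)\cdot j(u)\,.
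\]
\item If $X=\beta$, one may add $\alpha\sqrt\mu\,\Gamma_k(u)-\alpha^2\mu$ to the right hand side.
\end{enumerate}
\end{lem}
\begin{proof}
A magnetic translation reduces the proof to $k=0$. Suppose that one of the assertions fails along sequences $b_n\to0$, $u_n$, $X_n$. Put $E_n=E_0(u_n)$, $j_n=j(u_n)$ and
\[
\omega_n=\beta+\curl j_n=\curl\IM(\overline{u_n}\,\nabla u_n)+\curl\big((1-|u_n|^2)\Fb\big)\,.
\]
The right hand side of the inequality equals $I_n+I_n'$, where $I_n=\mu_n\langle\omega_n,\phi X_n\rangle$ and
\begin{align*}
I_n'&=\int\phi\,(2Y_n\cdot j_n-|Y_n|^2)\,,\quad Y_n=-\frac{\mu_n}2\curl X_n\,,&&\text{in case (1),}\\
I_n'&=\alpha\sqrt{\mu_n}\,\Gamma_0(u_n)-\alpha^2\mu_n&&\text{in case (2).}
\end{align*}
In both cases $I_n'\leq C_K\sqrt{\mu_n(1+E_n)}$, using \eqref{eq-Gamma} in the second. We pass to subsequences freely. In particular, $X_n$ converges in $C^1$ to a constant vector $X_*$ with $|X_*|\leq1$. We will reach a contradiction by proving that
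\begin{equation}\label{eq-goal}
I_n+I_n'\leq\int\phi\,e(u_n)+o(\mu_n+E_n)\,.
\end{equation}

{\it Step~1.} If $E_n\gg\mu_n^2$, then $I_n\leq C_K\mu_n(1+\sqrt{E_n})=o(E_n)$ and \eqref{eq-goal} holds. So we may assume that $E_n=\mathcal O(\mu_n^2)$. Put $N_n=\mu_n$ if $E_n=\mathcal O(\mu_n)$, and $N_n=\min(E_n,\mu_n^2)$ if $E_n\gg\mu_n$. We have
\[
\big||\nabla u_n|^2-|\nabla_\Fb u_n|^2\big|\leq C(1+|\nabla_\Fb u_n|)\,,\qquad\big\|1-|u_n|^2\big\|_{L^2(\mathcal B_0)}^2\leq2b_nE_n\to0\,.
\]
Hence Theorem~\ref{thm-jac} applies with $\varepsilon_n=\sqrt{b_n}$, and it gives
\[
N_n^{-1}e(u_n)\,dx\rightharpoonup\lambda\,,\qquad N_n^{-1}I_n\to\int\phi\,X_*\cdot d\omega\leq\int\phi\,d|\omega|\,.
\]
If $E_n\gg\mu_n$, then $I_n'\leq o(N_n)$, and \eqref{eq-goal} follows from $|\omega|\leq\lambda$.

{\it Step~2.} Suppose now that $N_n=\mu_n$. Let $\lambda=\lambda_{\rm ac}+\lambda_{\rm s}$ be the Lebesgue decomposition. As $\omega$ is singular, $|\omega|\leq\lambda_{\rm s}$. It suffices to show that
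\begin{equation}\label{eq-ac}
\limsup_{n\to\infty}\mu_n^{-1}I_n'\leq\int\phi\,d\lambda_{\rm ac}\,.
\end{equation}

In case (1), $Y_n/\sqrt{\mu_n}$ converges uniformly to a constant $Y_*$, and $j_n/\sqrt{\mu_n}$ converges weakly in $L^2$ to some $j_*$. By lower semicontinuity $|j_*|^2dx\leq\lambda$, and hence $|j_*|^2dx\leq\lambda_{\rm ac}$. Now \eqref{eq-ac} follows from $2Y_*\cdot j_*-|Y_*|^2\leq|j_*|^2$.

In case (2), let $\epsilon\in(0,1)$ and let $h:\R^3\to[\epsilon,1/\alpha]$ be Lipschitz. For large $n$ we may use $\rho=h/\sqrt{\mu_n}$ in the definition of $\Gamma_0$. This gives
\[
\limsup_{n\to\infty}\mu_n^{-1}I_n'\leq\alpha\int\phi\,h\,d\lambda+\alpha\int\phi\,h^{-1}dx-\alpha^2\,.
\]
By approximation in $L^1(\lambda+dx)$, the same is true for Borel functions $h$ with values in $[\epsilon,1/\alpha]$. Take $h=\epsilon$ on a Lebesgue null set carrying $\lambda_{\rm s}$, and $h=1/\alpha$ elsewhere. Letting $\epsilon\to0$, we obtain \eqref{eq-ac}.
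\end{proof}

\begin{cor}\label{cor-cheap}
Let $b\to0$, and let $v$ be a random admissible function on $\Bk$. Suppose that, uniformly in $\Bk$, we have $\EE\,e(v)\leq\mu+o(\mu)$ and $\EE\,j(v)$ differs from a constant vector by $o(1)$. Then $\EE\,\Gamma_k(v)=o(\sqrt\mu)$. Moreover, uniformly in $k$,
\begin{equation}\label{eq-cheapU}
\EE\,\Gamma_k(U)=o(\sqrt\mu)\,,\qquad\gamma=\mu+o(\mu)\,.
\end{equation}
\end{cor}
\begin{proof}
Take the expectation in Lemma~\ref{lem-local}\,(2) and use $\int\nabla\phi_k=0$. For each $\alpha\in(0,1)$ we get
\[
\EE\int\phi_k\,e(v)\geq\mu+\alpha\sqrt\mu\,\EE\,\Gamma_k(v)-\alpha^2\mu-o(\mu)\,.
\]
Since $\alpha$ is arbitrary, $\EE\,\Gamma_k(v)=o(\sqrt\mu)$ and the left hand side is $\mu+o(\mu)$. The hypotheses hold for $U$ by \eqref{eq-gamma} and stationarity.
\end{proof}

The second relation in \eqref{eq-cheapU} was first proved in \cite{Ka}.

\section{Proof of main theorems}\label{sec-proofs}

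\subsection{The surface energy for small $b$}

\begin{prop}\label{prop-surface}
If $b\to0$ and $L/\sqrt\mu\to\infty$, then
\[
\frac{S(b,L)}{\mu^{3/2}L^2}\to-\int_{\partial\Omega}\sigma(\nu)\,d\mathcal H^2\,.
\]
\end{prop}
\begin{proof}
Fix $\delta>0$, and let $T$, $W$, $Z$ be given by Lemma~\ref{lem-1D}. For some $c>0$, the function $d$ is smooth in $\{|d|<cL\}$, with $|\nabla^md|\leq C_mL^{1-m}$. We may therefore define smooth vector fields by
\[
J=\sqrt\mu\;W\big(d/\sqrt\mu,\nabla d\big)\,,\qquad X=Z\big(d/\sqrt\mu,\nabla d\big)\,,
\]
with $J=0$ where $|d|\geq T\sqrt\mu$, and $X=\beta$ where $d\geq T\sqrt\mu$. Since $\sqrt\mu\ll L$, we have uniformly
\[
\curl J=\nabla d\times\partial_tW+o(1)\,,\qquad\sqrt\mu\,\curl X=\nabla d\times\partial_tZ+o(1)\,,\qquad|\nabla^2J|=\mathcal O(\mu^{-1/2})\,.
\]
Also, $X$ satisfies the hypotheses of Lemma~\ref{lem-local} for some $K$ depending on $\delta$. Integration in normal coordinates and \eqref{eq-1D} give
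\begin{align}
\int_{\Omega_L}\big(|J|^2+\mu|\beta+\curl J|-\mu\big)dx&\leq\mu^{3/2}L^2\big(-\sigma_\Omega+C\delta+o(1)\big)\,,\label{eq-J}\\
\int_{\Omega_L}\Big(\mu X\cdot\beta-\mu-\frac{\mu^2}4|\curl X|^2\Big)dx&\geq\mu^{3/2}L^2\big(-\sigma_\Omega-C\delta-o(1)\big)\,,\label{eq-X}
\end{align}
where $\sigma_\Omega=\int_{\partial\Omega}\sigma(\nu)\,d\mathcal H^2$. Both integrands vanish in $\{d\geq T\sqrt\mu\}$.

{\it Step~1. Upper bound.} Apply Proposition~\ref{prop-current} in $\Omega_L$ with $\eta=\mathcal O(\mu^{-1/2})$, and let $\epsilon\to0$ so slowly that $C'\eta\to0$. We obtain a random admissible $v$ such that, uniformly,
\[
\EE\,e(v)\leq|J|^2+\mu|\beta+\curl J|+o(\mu)\,,\qquad|\EE\,j(v)|\leq|J|+o(1)\,.
\]
Let $s=T\sqrt\mu+2$, and glue $U$ to $v$ across $\Sigma_s$ by Lemma~\ref{lem-glue}, with $U$ on the inside. Taking the expectation of the resulting upper bound gives
\[
S(b,L)\leq\int_{\{0<d<s\}}\big(\EE\,e(v)-\gamma\big)dx+\int_{\Sigma_s}\EE\,e(v)\,dx+C\mu\,\EE\,\mathcal C_s(U,v)\,.
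\]
There are $\mathcal O(L^2)$ balls $\Bk$ that meet $\Sigma_s$, and $J$ vanishes on them. So the second term is $\mathcal O(\mu L^2)$. The third is $o(\mu^{3/2}L^2)$ by \eqref{eq-CGamma} and Corollary~\ref{cor-cheap}. We estimate the first by \eqref{eq-vol}, \eqref{eq-cheapU} and \eqref{eq-J}, and find
\begin{equation}\label{eq-ub}
S(b,L)\leq\mu^{3/2}L^2\big(-\sigma_\Omega+C\delta+o(1)\big)\,.
\end{equation}

{\it Step~2. Lower bound in the interior.} Let $u$ be admissible on $\Omega_L$, and fix a large number $M\geq T$. Below, the constants $C$ do not depend on $\delta$ or $M$. The terms $o(\cdot)$ may depend on both, but are uniform in $u$. Put
\[
s_1=(T+1)\sqrt\mu\,,\qquad\ell=M\sqrt\mu\,,\qquad\chi=\exp\big(-[d-s_1]_+/\ell\big)\,,
\]
\[
\mathcal K=\{k\in\Z^3:d(k)\geq1\}\,,\qquad\mathcal K'=\{k\in\Z^3:d(k)\geq s_1-2\}\,,\qquad\mathcal G=\sum_{k\in\mathcal K'}\chi(k)\Gamma_k(u)\,.
\]
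Since $\ln\chi$ is $\ell^{-1}$-Lipschitz, \eqref{eq-vol} gives
\begin{equation}\label{eq-chi}
\sum_{k\in\mathcal K}\chi(k)\leq C\int_{\Omega_L}\chi\,dx\leq CM\sqrt\mu\,L^2\,.
\end{equation}

We integrate \eqref{eq-bulk} against the probability measure $\ell^{-1}e^{-(s-s_1)/\ell}\,ds$ on $(s_1,\infty)$. The set of $s$ for which $\Bk$ meets $\Sigma_s$ has measure at most $C\chi(k)/\ell$, and it is empty unless $k\in\mathcal K'$. In particular, the mean of $|\Sigma_s|$ is at most $CL^2$. Using \eqref{eq-CGamma}, \eqref{eq-cheapU} and \eqref{eq-chi}, we get
\begin{equation}\label{eq-inner}
\int_{\Omega_L}(1-\chi)\big(e(u)-\gamma\big)dx\geq-\frac{C\sqrt\mu}M\,\mathcal G-o(\mu^{3/2}L^2)\,.
\end{equation}

{\it Step~3. Lower bound near the boundary.} Let $\widetilde\chi=\sum_{k\in\mathcal K}\chi(k)\phi_k$. Then $\widetilde\chi\leq(1+C/\ell)\chi$ in $\Omega_L$, and
\[
|\widetilde\chi-\chi|+|\nabla\widetilde\chi|\leq\frac{C\chi}\ell\ \text{ in }\{d>2\}\,,\qquad\widetilde\chi=1\ \text{ in }\{2\leq d\leq s_1-1\}\,.
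\]
Fix $\alpha\in(0,1)$. We apply Lemma~\ref{lem-local}\,(1) for $k\in\mathcal K\setminus\mathcal K'$. For $k\in\mathcal K'$ we have $X=\beta$ on $\Bk$, and we apply Lemma~\ref{lem-local}\,(2). The error in each ball is $o(1)(\mu+E_k(u))$. Multiplying by $\chi(k)$ and summing, we obtain from \eqref{eq-chi} that
\begin{multline}\label{eq-sum}
(1+o(1))\int_{\Omega_L}\chi\,e(u)\geq\int\widetilde\chi\Big(\mu X\cdot\beta-\frac{\mu^2}4|\curl X|^2\Big)+\mu\int(\nabla\widetilde\chi\times X)\cdot j(u)\\
+\alpha\sqrt\mu\,\mathcal G-\big(C\alpha^2M+o(1)\big)\mu^{3/2}L^2\,.
\end{multline}

For small $b$, the field $X$ vanishes in $\{d\leq2\}$. Replacing $\widetilde\chi$ by $\chi$ in the first integral on the right therefore costs $\mathcal O(\mu L^2)$. Since $\chi=1$ in $\{d\leq s_1\}$, \eqref{eq-X} shows that this integral is at least
\[
\mu\int_{\Omega_L}\chi\,dx+\mu^{3/2}L^2\big(-\sigma_\Omega-C\delta-o(1)\big)\,.
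\]
By \eqref{eq-Gamma}, the second integral satisfies
\[
\mu\left|\int(\nabla\widetilde\chi\times X)\cdot j(u)\right|\leq\frac{C\mu}\ell\int_{\{d>s_1-1\}}\chi\,|j(u)|\leq\frac{C\sqrt\mu}M\,\mathcal G\,.
\]
Choose $\alpha=C_2/M$, where $C_2$ is a large constant independent of $\delta$ and $M$, and $M>C_2$. Divide \eqref{eq-sum} by the factor $1+o(1)$, and use \eqref{eq-gamma} and \eqref{eq-chi}. The result is
\[
\int_{\Omega_L}\chi\big(e(u)-\gamma\big)dx\geq\mu^{3/2}L^2\Big(-\sigma_\Omega-C\delta-\frac{CC_2^2}M-o(1)\Big)+\frac{C_2\sqrt\mu}{2M}\,\mathcal G\,.
\]
We add \eqref{eq-inner}. If $C_2$ is large enough, the total coefficient of $\mathcal G$ is non-negative, and so
\[
S(b,L)\geq\mu^{3/2}L^2\Big(-\sigma_\Omega-C\delta-\frac CM-o(1)\Big)\,.
\]
Together with \eqref{eq-ub}, this proves the proposition on letting $M\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{A strict gain at the boundary}
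For $b$ bounded away from $0$, we use the fact that a non-zero stationary solution cannot satisfy the Neumann condition on a vertical plane.

\begin{prop}\label{prop-gain}
Let $0<b_0<b_1<\Theta_0^{-1}$. There exist $c,L_0>0$ such that $S(b,L)\leq-cL^2$ for all $b\in[b_0,b_1]$ and $L\geq L_0$.
\end{prop}
\begin{proof}
For $R>0$, an open set $D$ and $u\in\mathcal U_b$, define
\[
\Delta_R(b,u,D)=\sup\Big\{\int_D\big(e_b(u)-e_b(u+\varphi)\big)dx~:~\varphi\in C_c^1(B(0,R))\,,\ \|\varphi\|_{C^1}\leq R\Big\}\,.
\]
This quantity is non-negative, non-decreasing in $R$, and continuous in $(b,u)$ for the $C^1_{\rm loc}$ topology.

{\it Step~1.} We claim that there exist $R,c_1>0$ such that $\EE\,\Delta_R(b,U_b,\R^3_+)\geq2c_1$ for all $b\in[b_0,b_1]$.

Otherwise there is a sequence $b_n\to b$ with $\EE\,\Delta_n(b_n,U_{b_n},\R^3_+)\to0$. By compactness, a subsequence of $U_{b_n}$ converges in law to a stationary $V\in\mathcal U_b$. Almost surely, $\Delta_R(b,V,\R^3_+)=0$ for all $R$. Write $\nabla_\Fb=(D_1,D_2,D_3)$. The first variation shows that $D_1V=0$ on $\{x_1=0\}$. Since $\EE|D_1V|^2$ is constant in space, $D_1V=0$ everywhere, almost surely.

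In particular $\partial_1|V|^2=0$. Applying $D_1$ to \eqref{eq-GL} and using $[D_1,D_2]=-i$, we find $0=D_1D_2^2V=-2iD_2V$. Hence $V=i[D_1,D_2]V=0$. However, $b\,\Theta_0<1$, so there is $\varphi\in C_c^1(\R^3)$ with $b\int_{\R^3_+}|\nabla_\Fb\varphi|^2<\int_{\R^3_+}|\varphi|^2$. A small multiple of $\varphi$ shows that $\Delta_R(b,0,\R^3_+)>0$ for large $R$. This contradiction proves the claim.

{\it Step~2.} Let $p_0\in\partial\Omega$ minimize the first coordinate, so that $\nu(p_0)=(1,0,0)$. Suppose that $p$ lies in a small fixed neighborhood $\mathcal N\subset\partial\Omega$ of $p_0$ and that $L$ is large. Then the sets $\Omega_L-Lp$ and $\R^3_+$ differ inside $B(0,R)$ by a set of small measure. The integrands defining $\Delta_R$ are uniformly bounded, so we can arrange that $\EE\,\Delta_R(b,U_b,\Omega_L-Lp)\geq c_1$.

For some $c_2>0$, there are at least $c_2L^2$ disjoint balls of radius $R$ centered on $L\mathcal N$. We may perturb $U_b$ separately in each of them, and the gains add up. By stationarity, the mean gain in each ball is at least $c_1$. Since $\EE\int_{\Omega_L}(e(U_b)-\gamma)=0$, we get $S(b,L)\leq-c_1c_2L^2$.
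\end{proof}

\subsection{Conclusion of the proofs}
We will use that $\ln\kappa=\ln L+\mu$ when $b\leq1$.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The bound $\mathcal R\leq0$ follows from \eqref{eq-S<0} and \eqref{eq-RS}. By \eqref{eq-RS} and Proposition~\ref{prop-lb},
\[
\mathcal R\geq-CL\Lambda^{3/2}-C\ln^2\kappa\,.
\]
If $b>1$, then $\ln^2\kappa\leq C\kappa\leq CL$. If $b\leq1$ and $L^2\geq\Lambda$, then $\ln^2\kappa\leq2\ln^2L+2\mu^2\leq CL\Lambda^{3/2}$. If $b\leq1$ and $L^2<\Lambda$, we use instead $\mathcal E\geq-\frac12\kappa^2|\Omega|$, which with \eqref{eq-gamma} gives
\[
\mathcal R\geq-\gamma|\Omega|L^2\geq-3|\Omega|L\Lambda^{3/2}\,.
\]
This proves (1).

Since $\int_{\partial\Omega}\sigma(\nu)\,d\mathcal H^2>0$, Proposition~\ref{prop-surface} provides $c,M_0>0$ and $b_0\in(0,\min(1,b_1))$ such that $S(b,L)\leq-c\Lambda^{3/2}L^2$ whenever $b\leq b_0$ and $L^2\geq M_0\mu$. Proposition~\ref{prop-gain} gives an estimate of the same form for $b\in[b_0,b_1]$ and $L\geq L_0$. If $\kappa H\geq M_0\ln\kappa$ and $\kappa$ is large, then $L\geq\max(1,L_0)$ and $L^2\geq M_0\mu$. Assertion (2) now follows from \eqref{eq-RS}.
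\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-mixed}]
The hypothesis gives $b\to0$ and $\mu\leq\ln\kappa\ll L^2$. Hence $\ln^2\kappa\leq2\ln^2L+2\mu^2=o(L\mu^{3/2})$. By \eqref{eq-RS} and Proposition~\ref{prop-surface},
\[
\mathcal R=-L\mu^{3/2}\Big(\int_{\partial\Omega}\sigma(\nu)\,d\mathcal H^2+o(1)\Big)\,.
\]
Finally, $\mu^{3/2}\sigma(\nu)=\frac13\big(\ln(\kappa/H)\big)^{3/2}\big(\cos\frac\theta2-\cos\theta\big)$.
\end{proof}

\section{Additional estimates}\label{sec-add}

\subsection{Fields close to $H_{C_2}$}

\begin{prop}\label{prop-hc2}
For $\frac12\leq b\leq1$ and $1\leq T\leq L$, we have
\[
|b\,S(b,L)-S(1,L)|\leq CL^2\big(T^{-1}+(1-b)T\big)\,.
\]
\end{prop}
\begin{proof}
Put $r=L^2(T^{-1}+(1-b)T)$ and $G_b(u)=\int_{\Omega_L}(b|\nabla_\Fb u|^2-|u|^2+\frac12|u|^4)\,dx$. Then
\[
b\,S(b,L)=\min G_b-g(b)|\Omega_L|\,,\qquad S(1,L)=\min G_1\leq0\,.
\]
Choose real cut-off functions with $\zeta_1^2+\zeta_2^2=1$, $|\nabla\zeta_i|\leq C/T$, $\zeta_1=1$ in $\{d\leq T\}$ and $\zeta_1=0$ in $\{d\geq2T\}$. The set $\{|d|\leq3T\}$ has volume at most $CTL^2$, and $\zeta_1^4+\zeta_2^4\leq1$. So the IMS formula gives, for admissible $u$,
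\begin{equation}\label{eq-IMS}
G_b(u)\geq G_b(\zeta_1u)+G_b(\zeta_2u)-CL^2/T\,.
\end{equation}

{\it Lower bound.} We have
\[
G_b(\zeta_1u)\geq b\,G_1(\zeta_1u)-(1-b)\int_{\Omega_L}|\zeta_1u|^2dx\geq S(1,L)-Cr\,.
\]
Let $\zeta_3=\min(1,[-d]_+/T)$, which vanishes in $\Omega_L$. The function $\zeta_2u+\zeta_3U$ is a compactly supported perturbation of $U$. Proposition~\ref{prop-U}, \eqref{eq-cutU} and $|g(b)|\leq1-b$ give
\[
G_b(\zeta_2u)\geq\int_{\R^3}\big((1-\zeta_3^2)^2g(b)-|\nabla\zeta_3|^2\big)dx\geq g(b)|\Omega_L|-Cr\,.
\]
Inserting both bounds in \eqref{eq-IMS}, we get $b\,S(b,L)\geq S(1,L)-Cr$.

{\it Upper bound.} Let $u$ be an admissible minimizer of $G_1$. Since $-\nabla_\Fb^2\geq1$ in $L^2(\R^3)$, we have $G_1(\zeta_2u)\geq0$. Thus \eqref{eq-IMS} with $b=1$ gives
\[
G_b(\zeta_1u)\leq G_1(\zeta_1u)\leq S(1,L)+Cr\,.
\]
Let $\zeta_4=\min(1,[d/T-2]_+)$. By \eqref{eq-cutU}, $\EE\,G_b(\zeta_4U)\leq g(b)|\Omega_L|+Cr$. As $\zeta_1\zeta_4=0$, the test function $\zeta_1u+\zeta_4U$ shows that $b\,S(b,L)\leq S(1,L)+Cr$.
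\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hc2}]
For $H\geq\kappa$ the statement is \eqref{eq-FKP}, so assume that $H\leq\kappa$. Applying \eqref{eq-FKP} and \eqref{eq-RS} with both parameters equal to $L$, we see that $S(1,L)/L^2\to E_{\rm surf}$. We use Proposition~\ref{prop-hc2} with $T$ fixed and then let $T\to\infty$. This shows that $S(b,L)/L^2\to E_{\rm surf}$ whenever $b\to1_-$ and $L\to\infty$. Since $L/\kappa\to1$, the theorem follows from \eqref{eq-RS}.
\end{proof}

\subsection{The order parameter in small cubes}

\begin{proof}[Proof of Theorem~\ref{thm-op}]
Assertion (1) is contained in Corollary~\ref{cor-field}. In the proof of (2), constants may depend on $b_0$ and $b_1$. By the maximum principle and \cite[Theorem~3.2]{FK}, for large $\kappa$,
\begin{equation}\label{eq-grad}
|\psi|\leq1\,,\qquad|(\nabla-i\kappa H\Ab)\psi|\leq C\kappa\qquad\text{in }\overline\Omega\,.
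\end{equation}
The assertion is trivial if $\ell<1/\kappa$, so let $\ell\geq1/\kappa$. Put $a=\kappa H(\Ab-\Fb)$. By Corollary~\ref{cor-field}, the error in Proposition~\ref{prop-change}, applied in $Q_\ell$ with $a$ or $-a$, is at most
\[
C\ell^{3/2}\ln^2\kappa+\ell^3\leq C\kappa\ell^2\,.
\]

We apply that proposition to $\psi$ with $-a$. We then use Proposition~\ref{prop-lb} for the unit cube $\ell^{-1}Q_\ell$, with $L\ell$ in place of $L$. After rescaling, we find
\begin{equation}\label{eq-cube-lb}
\mathcal E_0(\psi,\kappa H\Ab;Q_\ell)\geq g(b)\kappa^2\ell^3-C\kappa\ell^2\,.
\end{equation}

For the reverse inequality, let $\zeta=\min(1,\kappa\dist(\cdot,\partial Q_\ell))$. The set $\{\zeta<1\}$ has volume at most $C\ell^2/\kappa$. By \eqref{eq-cutU}, some realization of $\psi_1=\zeta\,U(L\,\cdot)$ satisfies
\[
\mathcal E_0(\psi_1,\kappa H\Fb;Q_\ell)\leq g(b)\kappa^2\ell^3+C\kappa\ell^2\,.
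\]
Proposition~\ref{prop-change} yields $w\psi_1\in H^1_0(Q_\ell)$ obeying the same bound for the potential $\kappa H\Ab$. Keeping $\Ab$ fixed, we compare $\psi$ with the function equal to $w\psi_1$ in $Q_\ell$ and to $\zeta\psi$ in $\Omega\setminus Q_\ell$. By \eqref{eq-grad}, the energy outside $Q_\ell$ changes by at most $C\kappa\ell^2$. Minimality gives
\begin{equation}\label{eq-cube-ub}
\mathcal E_0(\psi,\kappa H\Ab;Q_\ell)\leq g(b)\kappa^2\ell^3+C\kappa\ell^2\,.
\end{equation}

Finally, multiply the equation $-(\nabla-i\kappa H\Ab)^2\psi=\kappa^2(1-|\psi|^2)\psi$ by $\overline\psi$ and integrate over $Q_\ell$. The boundary term is controlled by \eqref{eq-grad}, so that
\[
\mathcal E_0(\psi,\kappa H\Ab;Q_\ell)=-\frac{\kappa^2}2\int_{Q_\ell}|\psi|^4\,dx+\mathcal O(\kappa\ell^2)\,.
\]
Combined with \eqref{eq-cube-lb} and \eqref{eq-cube-ub}, this proves (2).
\end{proof}

\end{document}
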